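\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Step}[2]{\smallskip\noindent{\em Step~#1:~#2.\/}}
\newcommand{\Case}[2]{\smallskip\noindent{\em Case~#1:~#2.\/}}

\begin{document}

\title{Block term decompositions of large tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em block} of type $(L,M,N)$ is a tensor in $\Cc^I\ox\Cc^J\ox\Cc^K$ that lies in a product of subspaces of dimensions $L$, $M$ and $N$. Let $d$ be the dimension of the variety of blocks. Fix any type and any bound on the ratios of $I,J,K$. For all sufficiently large $I,J,K$ we prove the following.
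\begin{enumerate}
\item For every $R$, the sums of $R$ blocks have the expected dimension $\min(Rd,IJK)$.
\item A general tensor is a sum of $\lceil IJK/d\rceil$ blocks, and of no fewer.
\item Unless the type is $(2,2,2)$, a general sum of $R$ blocks determines its summands whenever $R\le IJK/d-1$.
\end{enumerate}
The proof reduces (1) to a criterion, in terms of vertex degrees, for the linear independence of rank-one matrices indexed by the edges of a graph.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns decompositions of a tensor in $\Cc^I\ox\Cc^J\ox\Cc^K$ into {\it blocks}, that is, tensors of multilinear rank at most $(L,M,N)$. They were introduced by De~Lathauwer \cite{DL08}. Type $(1,1,1)$ gives the usual notion of tensor rank, and type $(L,L,1)$ is widely used in signal separation. A block depends on
\begin{equation}\label{d}
d=L(I-L)+M(J-M)+N(K-N)+LMN
\end{equation}
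parameters. One therefore expects that $\lceil IJK/d\rceil$ blocks suffice for a general tensor, and that general sums of fewer blocks decompose uniquely. We show that the parameter count gives the correct dimension for every type and every number of blocks, provided that $I,J,K$ have bounded ratios and are large (Theorem~\ref{main-thm}). This decides generic uniqueness for all numbers of blocks but one (Theorem~\ref{unique-thm}).

In Section~\ref{graph-section}, we give a sufficient condition for rank-one matrices with repeated factors to be independent (Theorem~\ref{graph-thm}). In Section~\ref{collapse-section}, we let the third factors of the blocks collapse onto the coordinate vectors. The tangent spaces then overlap, but the lost dimensions reappear along the directions of collision, and we have much freedom in choosing these directions. In Section~\ref{distribute-section}, we use this freedom to divide the problem exactly among the $K$ matrix slices. Section~\ref{main-section} treats the individual slices and proves the main results.

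For type $(1,1,1)$ the problem is classical. Strassen \cite{Str83} treated formats satisfying divisibility conditions, Lickteig \cite{Lic85} treated cubes, and Abo, Ottaviani and Peterson \cite{AOP09} proposed a full list of exceptions. Specializing points to coordinate slices is a method of these papers. For larger blocks, sufficient conditions for uniqueness were found in \cite{DL08}, \cite{Yan14} and \cite{DD20}. The strongest result known to us in the present range is a general theorem of Taveira Blomenhofer and Casarotti \cite{BC23}. It gives the expected dimension for sums of $R$ blocks when $|R-IJK/d|\ge d$. This leaves an interval of about $2d$ values of $R$, containing the generic number of blocks, and we settle all of them. The passage from dimension to uniqueness uses a theorem of Massarenti and Mella \cite{MM24}.

Some hypothesis on the format is necessary: the count fails for type $(1,1,1)$ in format $3\times n\times n$ with $n\ge3$ odd \cite{Str83}. We do not classify the exceptions among small or very elongated formats, and we do not estimate how large the format must be.

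\section{Definitions}

Let $A,B,C$ be complex vector spaces of dimensions $I,J,K$, and let $\eps_1,\dots,\eps_K$ be a basis of $C$. The subspace $A\ox B\ox\eps_z$ is called {\it slice} $z$. We write $x_+=\max(x,0)$.

A {\it type} is a triple $(L,M,N)$ of positive integers, each at most the product of the other two. These are exactly the possible multilinear ranks of nonzero tensors. Our hypotheses on $I,J,K$ will be symmetric, so we assume throughout that
\[
MN\ge L\ge M\ge N.
\]
A {\it block} is an element of $A'\ox B'\ox C'$, where $A'\subset A$, $B'\subset B$, $C'\subset C$ have dimensions $L,M,N$. The blocks form an irreducible cone $X$ whose dimension $d$ is given by (\ref{d}). Let $\sigma_R$ be the closure of the set of sums of $R$ blocks, so that
\[
\dim\sigma_R\le\min(Rd,IJK).
\]
We call $X$ {\it $R$-identifiable} if a general point of $\sigma_R$ is a sum of $R$ blocks in only one way, up to order.

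All graphs $\Gamma=(V,E)$ are simple and bipartite, with {\it left} and {\it right} vertices. A graph is {\it $\delta$-degenerate} if each nonempty subgraph has a vertex of degree at most $\delta$. A {\it placement} of $\Gamma$ in format $I\times J$ assigns a vector $x_u\in\Cc^I$ to each left vertex and a vector $x_v\in\Cc^J$ to each right vertex. The {\it rank} of $\Gamma$ is the dimension of the span of the matrices $x_u\ox x_v$, $uv\in E$, for a general placement. We call $\Gamma$ {\it independent} if its rank is $|E|$.

We will often use the fact that the rank of a finite list of vectors cannot increase when we specialize them or pass to a limit.

\section{Independent Sets of Rank-One Matrices}\label{graph-section}

To prove independence we stratify an incidence variety and check that no stratum exceeds the expected dimension. Martin \cite[\S4]{Mar03} argues in this way for the slopes of a graph. The estimate for a single stratum is of a kind known for orthogonal representations of graphs (see \cite{Kap19}); we include a proof.

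\begin{lemma}\label{ci-lemma}
Let $\Gamma=(V,E)$ be $\delta$-degenerate, with all degrees at most $\rho-\delta$. Let $\phi$ be a bilinear form of rank $\rho$ on $\Cc^I\times\Cc^J$. Then the placements satisfying $\phi(x_u,x_v)=0$ for all $uv\in E$ have codimension at least $|E|$.
\end{lemma}

\begin{proof}
After dividing by the two kernels of $\phi$, we may assume that $I=J=\rho$. Call the set in question $Z(\Gamma)$, and put $e(\Gamma)=\rho|V|-|E|$. We prove $\dim Z(\Gamma)\le e(\Gamma)$ by induction on $|V|$.

Choose a vertex $v$ of degree $k\le\delta$. For a set $Y$ of $j\ge0$ neighbors of $v$, consider the part of $Z(\Gamma)$ on which the vectors of the other $k-j$ neighbors form a basis for the span of all $k$. These parts cover $Z(\Gamma)$. Let $\Gamma'$ be obtained by deleting $v$ and $Y$. The part belonging to $Y$ has dimension at most
\[
e(\Gamma')+j(k-j)+\rho-(k-j).
\]
At most $(k-j)+j(\rho-\delta)$ edges were deleted, so
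\[
e(\Gamma)\ge e(\Gamma')+j\delta+\rho-(k-j).
\]
Since $k-j\le\delta$, the lemma follows.
\end{proof}

\begin{theorem}\label{graph-thm}
Let $\Gamma$ be $\delta$-degenerate. Suppose that for every integer $\rho$ with $0\le\rho\le\min(I,J)$, one can delete at most $(I-\rho)(J-\rho)$ edges so that all degrees become at most $(\rho-\delta)_+$. Then $\Gamma$ is independent in format $I\times J$.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the space of placements. Let $Z$ consist of the pairs $(\phi,x)$, with $\phi$ a bilinear form and $x\in\mathcal P$, such that $\phi(x_u,x_v)=0$ for every edge $uv$. The forms of rank $\rho$ have codimension $(I-\rho)(J-\rho)$. By Lemma~\ref{ci-lemma}, the fiber of $Z$ over such a form has codimension at least $|E|-(I-\rho)(J-\rho)$ in $\mathcal P$. (This is trivial if all edges are deleted.) Hence
\[
\dim Z\le\dim\mathcal P+IJ-|E|.
\]
The general fiber of the surjection $Z\to\mathcal P$ thus has dimension at most $IJ-|E|$. That fiber is the annihilator of the matrices $x_u\ox x_v$.
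\end{proof}

\begin{lemma}\label{easy-lemma}
{\rm (i)} If $\Gamma=(V,E)$ is obtained from an independent graph by adding isolated edges, then its rank is $\min(|E|,IJ)$.

{\rm (ii)} Let $s_1\nu\le I$ and $s_2\nu\le J$. Divide the left vertices of $\Gamma$ into $s_1$ classes and the right vertices into $s_2$ classes. If the graph between each left class and each right class is independent in format $\nu\times\nu$, then $\Gamma$ is independent in format $I\times J$.
\end{lemma}

\begin{proof}
For (i), a general rank-one matrix lies outside any given proper subspace. For (ii), place the classes generally in independent subspaces of dimension $\nu$.
\end{proof}

\section{Collapsing the Tangent Spaces}\label{collapse-section}

Consider a sum of $R$ blocks, which we call {\it terms}. The three subspaces of term $i$ are spanned by vectors $a_{is}$ ($s\le L$), $b_{is}$ ($s\le M$) and $c_{is}$ ($s\le N$). Fix $L$ distinct pairs
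\[
(\beta_s,\gamma_s)\in\{1,\dots,M\}\times\{1,\dots,N\},\qquad 1\le s\le L,
\]
such that $\beta_s=s$ for $s\le M$ and $\gamma_s=s$ for $s\le N$.

\begin{defn}
A {\it layer} of term $i$ is a pair $u=(i,l)$ with $1\le l\le N$. We put $c_u=c_{il}$ and
\[
A_u=\langle a_{is}\mid s\le M,\ \gamma_s=l\rangle,\qquad
B_u=\langle b_{i\beta_s}\mid s\le L,\ \gamma_s=l\rangle.
\]
The listed vectors are the {\it generators} of $u$. Their numbers are denoted by $f_u$ and $g_u$ respectively.
\end{defn}

Summing over the layers of one term gives $\sum f_u=M$ and $\sum g_u=L$. Note that $a_{i1}$ and $b_{i1}$ are generators of $(i,1)$.

\begin{lemma}\label{tangent-lemma}
For arbitrary vectors $a_{is},b_{is},c_{is}$ we have $\dim\sigma_R\ge\dim\sum_i\mathcal T_i$, where
\[
\mathcal T_i=\sum_{u=(i,l)}(A_u\ox B+A\ox B_u)\ox c_u
+\sum_{s\le N}a_{is}\ox b_{is}\ox C
+\langle a_{is}\ox b_{is'}\ox c_{il}\rangle_{s,s',l}.
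\]
\end{lemma}

\begin{proof}
Write term $i$ as $\sum\psi_{iss'l}\,a_{is}\ox b_{is'}\ox c_{il}$. The sum of the terms is a polynomial map of $(a,b,c,\psi)$ into $\sigma_R$, so its differential has rank at most $\dim\sigma_R$ everywhere. Evaluate the differential where term $i$ is
\[
\sum_{s=1}^L t^s\,a_{is}\ox b_{i\beta_s}\ox c_{i\gamma_s}.
\]
Divide the derivatives with respect to $a_{is}$, $b_{is}$ and $c_{is}$ by $t^s$, and let $t\to0$. The limits span $A\ox b_{i\beta_s}\ox c_{i\gamma_s}$, $a_{is}\ox B\ox c_{i\gamma_s}$ and $a_{is}\ox b_{is}\ox C$ respectively. The derivatives with respect to $\psi$ give the last summand.
\end{proof}

Now divide the layers into {\it clusters}, one for each slice $z$. Clusters may be empty, and we require that no term have two layers in the same cluster. A term {\it meets} $z$ if it has a layer in cluster $z$. Let $A_z$ and $B_z$ be the spans of the generators of the layers in cluster $z$. We assume that these generators are linearly independent, and we put
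\[
U_z=A_z\ox B+A\ox B_z,\qquad V_z=(A\ox B)/U_z=(A/A_z)\ox(B/B_z).
\]
We distinguish three kinds of {\it monomials} $a\ox b$.
\begin{itemize}
\item The {\it diagonal monomials} of slice $z$ are the $a_{is}\ox b_{is}$, where $s\le N$ and $i$ does not meet $z$.
\item The {\it core monomials} of slice $z$ are the $a_{is}\ox b_{is'}$, where $i$ meets $z$ and neither factor is a generator of cluster $z$.
\item The {\it cross monomials} are the $a\ox b$, where $a$ and $b$ are generators of two different layers in one cluster.
\end{itemize}
The cross monomials are pairwise distinct, because $a$ determines its layer, and the term of $b$ has only one layer in that cluster. They are not yet attached to slices.

Cluster $z$ has $\dim A_z\dim B_z-\sum f_ug_u$ cross monomials. Adding the dimensions of all the $U_z$ to the number of monomials of all three kinds therefore gives
\begin{equation}\label{count}
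R(MJ+LI)+RN(K-N)+\sum_u\big((L-f_u)(M-g_u)-f_ug_u\big)=Rd.
\end{equation}

\begin{defn}
A {\it collision pattern} on a cluster is a family of subsets of the cluster, including the cluster itself, any two of which are disjoint or nested. Each subset carries a vector of $C$, its {\it label}. The {\it direction} of a cross monomial is the label of the smallest subset containing its two layers.
\end{defn}

Nested families describe colliding points in the same way in \cite{FM94}.

\begin{proposition}\label{collapse-prop}
Choose a collision pattern on every cluster. Let $\Sigma$ be spanned by the spaces $U_z\ox\eps_z$, the tensors $m\ox\eps_z$ for the diagonal and core monomials $m$ of each slice $z$, and the tensors $m\ox v$ for the cross monomials $m$ with direction $v$. Then $\dim\sigma_R\ge\dim\Sigma$.
\end{proposition}

\begin{proof}
For a set $F$ in the pattern on cluster $z$, let $v_F$ be its label and $h(F)\ge1$ the number of sets of the pattern containing it. Partition $F$ into the maximal sets of the pattern properly contained in it and the remaining singletons. Number the parts, and let $n_F(u)$ be the number of the part containing $u$. Apply Lemma~\ref{tangent-lemma} with
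\[
c_u=\eps_z+\sum_{F\ni u}t^{h(F)}n_F(u)\,v_F.
\]
The space $\sum\mathcal T_i$ contains both $A_u\ox B_{u'}\ox c_u$ and $A_u\ox B_{u'}\ox c_{u'}$, and hence contains $A_u\ox B_{u'}\ox(c_u-c_{u'})$. If $F$ is the smallest set containing the distinct layers $u$ and $u'$, then $t^{-h(F)}(c_u-c_{u'})$ tends to a nonzero multiple of $v_F$ as $t\to0$. This gives the cross monomials. The other spanning vectors of $\Sigma$ arise from $c_u\to\eps_z$.
\end{proof}

\begin{example}
Take type $(1,1,1)$ and a cluster of two terms $a\ox b\ox c$ and $a'\ox b'\ox c'$. When $c=c'$, their tangent spaces share $a\ox b'\ox c$ and $a'\ox b\ox c$. If $c'$ approaches $c$ in the direction $\eps_z$, these two dimensions are recovered in slice $z$.
\end{example}

\section{Distributing the Cross Monomials}\label{distribute-section}

Fix the type and a number $\lambda\ge1$. Throughout this section,
\[
n=\min(I,J,K),\qquad \max(I,J,K)\le\lambda n,\qquad
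R\in\{\lfloor IJK/d\rfloor,\lceil IJK/d\rceil\},
\]
and $n$ is sufficiently large. All constants, including those implied by $O(\cdot)$, depend only on the type and $\lambda$.

The ratio $NR/(IJ)=NK/d+o(1)$ is bounded away from $0$ and $1$. Let $\kappa$ be the smaller root of
\[
(I-M\kappa)(J-L\kappa)=NR,
\]
and put
\[
P=LM\kappa^2,\qquad q=\frac{IJ-NR}{P}=\frac{I}{M\kappa}+\frac{J}{L\kappa}-1.
\]
Then there is a constant $0<c<1/8$ such that
\begin{equation}\label{bounds}
\begin{gathered}
qP\le(1-4c)IJ,\qquad M\kappa\le(1-4c)I,\qquad L\kappa\le(1-4c)J,\\
\kappa\ge cn,\qquad 1+8c\le q\le1/c.
\end{gathered}
\end{equation}
Define constants
\[
\eta=c^4/40,\qquad p=\lceil 1/(c\eta^2)\rceil,\qquad
\theta=(1-\eta)/p,\qquad \xi_j=\eta+j\theta\quad(0\le j\le p),
\]
and put $G=\lfloor\sqrt n\rfloor$ and $H=(p+2)G$.

Let $S=\lceil R/(\kappa-C_0)\rceil$, where $C_0$ is a large constant, and let $T=K-S$. The relation $Rd=IJK+O(n)$ gives
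\[
KqP=R(LI+MJ)+O(n^2)=R(q+1)P/\kappa+O(n^2).
\]
Hence $S=R/\kappa+O(1)$ and $T=S/q+O(1)$. Both have order $n$, and $S>T$. Call $S$ of the slices {\it sources} and the other $T$ {\it sinks}. Sources are numbered $1,\dots,S$ and read modulo $S$; sinks are numbered separately by $w=1,\dots,T$.

Index the terms by $\Zz/R$. For $i\in\Zz/R$, the $N$ layers $(i+l\lfloor R/N\rfloor,\,l)$ form {\it bundle} $i$. A bundle has $M$ generators in $A$ and $L$ generators in $B$, so two bundles of one cluster have $2LM$ cross monomials between them. The cluster of source $z$ consists of the bundles $i$ with $(z-1)R/S<i\le zR/S$. Their number $k_z$ satisfies $\kappa-O(1)\le k_z\le\kappa-C_0+1$. The clusters of the sinks are empty.

Layer $(i,l)$ lies in cluster $iS/R-lS/N+O(1)$. Thus two layers of a term lie in clusters whose cyclic distance has order $n$. Call $iS/R$, taken modulo $S/N$, the {\it phase} of term $i$ and of its vectors. A term meeting $z$ has phase $z+O(1)$.

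Let the {\it demand} $D_z$ of slice $z$ be $\dim V_z$ minus the number of its diagonal and core monomials. For the last sink, subtract in addition $IJK-Rd$. By (\ref{count}), the sum of the demands is the number of cross monomials. If $C_0$ is large enough, then
\begin{equation}\label{demand}
n\le D_z\le O(n)\ \text{ for sources},\qquad D_z=qP+O(n)\ \text{ for sinks}.
\end{equation}

We now assign exactly $D_z$ cross monomials to each slice $z$. Divide the bundles of each source into {\it segments} $W_0,\dots,W_p$, with $|W_0|=\eta\kappa+O(1)$ and $|W_j|=\theta\kappa+O(1)$ for $j\ge1$.

\Step{1}{hooks}
For $1\le j\le p$, {\it hook} $j$ of a cluster consists of the cross monomials between two distinct bundles of $W_0\cup\dots\cup W_j$, at least one of which lies in $W_j$. It has $(\xi_j^2-\xi_{j-1}^2)P+O(n)$ elements. Put
\[
x_j(w)=\lfloor(p-j+1)wS/T\rfloor-\lfloor(p-j)wS/T\rfloor .
\]
This integer differs from $wS/T$ by less than $1$. Since $S>T$, it is nondecreasing in $w$, and it runs from $x_j(0)=0$ to $x_j(T)=S$. Assign to sink $w$ hook $j$ of the clusters
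\begin{equation}\label{hooks}
x+(j+1)G,\qquad x_j(w-1)<x\le x_j(w).
\end{equation}
The $O(n)$ cross monomials inside individual bundles of a cluster go to the same sink as its hook~$1$. Steps 2 and 3 will withdraw $O(n)$ monomials from each hook~$1$, in multiples of $2LM$.

Suppose that a given sink receives $h_j$ hooks with index $j$. Then $h_j+\dots+h_p$ differs from $(p-j+1)S/T$ by less than $1$. By partial summation,
\begin{equation}\label{abel}
\Big|\sum_j h_jy_j-\frac ST\sum_j y_j\Big|\le y_p
\qquad\text{whenever } 0\le y_1\le\dots\le y_p.
\end{equation}

\Step{2}{switches}
Form a tree on the slices, with arcs $z\to z+1$ for $1\le z<S$ and an arc from source $\lfloor wS/T\rfloor$ to each sink $w$. A {\it switch} on an arc $z\to z'$ is a pair of bundles in segment $W_1$ of cluster $z-H$. Let $(i,1)$ and $(i',1)$ be their layers with $l=1$. We {\it mark} $a_{i1}$, or $b_{i'1}$, or both. Of the $2LM$ monomials between the two bundles, those with a marked factor are assigned to $z'$ and the others to $z$. The number assigned to $z'$ is $L$, $M$ or $L+M-1$ respectively.

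These three numbers have greatest common divisor $1$, and the total unmet demand after Step~1 is divisible by $2LM$. Working inward from the leaves of the tree, we can therefore put $O(1)$ switches on each arc so that every unmet demand becomes divisible by $2LM$.

For each marked vector of a switch on $z\to z'$, choose a further bundle in cluster $z$, with layer $(i'',1)$. The marked vector and the corresponding vector $a_{i''1}$ or $b_{i''1}$ are called {\it twins}. Their phases differ by $H+O(1)$. We choose all the bundles of this step so that they are distinct and no term has layers in two of them. This can be done greedily, since only $O(1)$ bundles of any cluster are ever forbidden.

\Step{3}{sources}
By (\ref{demand}), the unmet demand of source $z$ is now $2LMe$ for an integer $0\le e\le O(n)$. By Gauss's theorem, $e$ is a sum of three triangular numbers $\binom{k}{2}$. Choose three disjoint sets of unused bundles, of the corresponding sizes $k=O(\sqrt n)$, in segment $W_1$ of cluster $z-H$. Assign to $z$ the monomials between distinct bundles of the same set.

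\Step{4}{initial segments}
The monomials not yet assigned are those between distinct bundles of a segment $W_0$. There are $\eta^2P+O(n)$ of them in each cluster, and their total is the total unmet demand of the sinks. By (\ref{demand}) and (\ref{abel}), the unmet demand of each sink differs from $q\eta^2P$ by at most $2\theta P+O(n)$. Since $\theta\le c\eta^2$ and $q\ge1+8c$, it exceeds the supply of any one segment.

List the segments $W_0$ of the clusters $x+G$ in the order $x=1,\dots,S$, and use them to satisfy the sinks in order. Each sink draws on at most $q+3$ segments, and each segment serves at most two sinks. To divide a segment between two sinks, order its bundles, and keep together the $2LM(k-1)$ monomials joining the $k$th bundle to its predecessors. Every integer from $0$ to $\binom{|W_0|}{2}$ is a sum of distinct positive integers less than $|W_0|$, so every required division is possible.

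The first $w$ sinks had total unmet demand $wq\eta^2P+O(n^2)$, so sink $w$ uses the clusters $qw+G+O(1)$ in this step. Altogether, the cross monomials of sink $w$ come from clusters
\begin{equation}\label{window}
qw+(j+1)G+O(1)\quad(0\le j\le p)\qquad\text{and}\qquad qw-H+O(1).
\end{equation}
Those of source $z$ come from clusters $z-H$ and $z-1-H$.

\begin{defn}
Let $\Gamma_z$ be the graph whose edges are the diagonal, core and assigned cross monomials of slice $z$. Its vertices are their factors, with two twins identified whenever both occur.
\end{defn}

No generator of cluster $z$ is a factor of these monomials. For cross monomials this follows by comparing phases.

\begin{lemma}
The graph $\Gamma_z$ has no multiple edges. It has $\dim V_z$ edges, except that the graph of the last sink has $\dim V_z-(IJK-Rd)$ edges.
\end{lemma}

\begin{proof}
The second assertion says that all demands have been met. For the first, note that the two factors of a monomial have the same phase up to $O(1)$, while the phases of twins differ by $H+O(1)$. So if two distinct monomials become equal, then both factors of one are twins of the factors of the other. Each term has at most one vector with a twin, so both monomials are cross monomials. Their phases differ by $H+O(1)$. This is impossible in a source, and by (\ref{window}) it is impossible in a sink.
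\end{proof}

\begin{proposition}\label{split-prop}
We have
\[
\dim\sigma_R\ge\sum_z\big(\dim U_z+\rk\Gamma_z\big),
\]
where the rank of $\Gamma_z$ is taken in format $\dim(A/A_z)\times\dim(B/B_z)$.
\end{proposition}

\begin{proof}
In each cluster, consider the individual bundles, the switches, the sets chosen in Step~3, the initial intervals of $W_0$, and the sets $W_0\cup\dots\cup W_j$. Any two are disjoint or nested. Label a switch on $z\to z'$ by $\eps_z+t\eps_{z'}$. The other sets can be labelled so that every other cross monomial has direction $\eps_z$, where $z$ is its assigned slice.

Choose the unmarked vectors $a_{is},b_{is}$ generally. Put each marked vector equal to $x+t^2x'$, where $x$ is its twin and $x'$ is a new general vector. Two twins never generate the same cluster, so each $U_z$ has constant dimension near $t=0$. We apply Proposition~\ref{collapse-prop} for small $t\ne0$, reduce modulo the spaces $U_z\ox\eps_z$, and let $t\to0$.

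First consider a tensor $m\ox\eps_z$ not coming from a switch. If the twin of a factor of $m$ is a generator of cluster $z$, then that factor may be replaced by $\pm t^2x'$, and after rescaling by $x'$. Every other marked factor tends to its twin.

Next consider $m\ox(\eps_z+t\eps_{z'})$ for a monomial $m$ of a switch. By the choice of bundles in Step~2, the only factors of $m$ with twins are the marked vectors of this switch. If $m$ has no marked factor, the limit is $m\ox\eps_z$. Otherwise its component in $V_z$ is $O(t^2)$, so after division by $t$ the limit lies in slice $z'$. The twins involved are generators of cluster $z$, hence not of cluster $z'$.

Thus the limits in each $V_z$ are the matrices of a general placement of $\Gamma_z$.
\end{proof}

\section{Dimension and Uniqueness}\label{main-section}

\begin{theorem}\label{main-thm}
For every type $(L,M,N)$ and every $\lambda\ge1$ there is an $n_0$ with the following property. If $\min(I,J,K)\ge n_0$ and $\max(I,J,K)\le\lambda\min(I,J,K)$, then
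\[
\dim\sigma_R=\min(Rd,IJK)\qquad\text{for all } R\ge1.
\]
In particular, the least number of blocks whose sum is a given general tensor is $\lceil IJK/d\rceil$.
\end{theorem}

\begin{proof}
Since $0\le\dim\sigma_{R+1}-\dim\sigma_R\le d$, it suffices to treat the two values of $R$ in Section~\ref{distribute-section}. Let $\Gamma_z^\circ$ be $\Gamma_z$ without its isolated edges. We claim that every $\Gamma_z^\circ$ is independent. Granting this, Lemma~\ref{easy-lemma}(i) gives $\rk\Gamma_z=\dim V_z$, except in the last sink, where the rank is smaller by $(IJK-Rd)_+$. The theorem then follows from Proposition~\ref{split-prop}.

Only $O(n)$ terms have a vector with a twin, and only $O(n)$ terms occur in the cross monomials of a given slice. The diagonal monomials of all other terms are isolated edges.

\Case{1}{$z$ is a source}
The graph $\Gamma_z^\circ$ has $O(n)$ edges and maximum degree $\delta=O(\sqrt n)$. Both dimensions of its format are at least $4cn$. Apply Theorem~\ref{graph-thm}, deleting no edges if $\rho\ge2\delta$ and all edges otherwise.

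\Case{2}{$z$ is a sink}
By (\ref{hooks}) and (\ref{window}), the hooks and initial segments used by $z$ come from distinct clusters, at mutual distances $O(\sqrt n)$. Hence they involve disjoint sets of terms. Their phases differ by at most $pG+O(1)$, so no two of their vectors are twins. Thus they form vertex-disjoint subgraphs of $\Gamma_z$. The rest of $\Gamma_z^\circ$ has $O(n)$ edges and bounded degrees.

In a hook with index $j$, call the generators belonging to $W_j$ {\it outer} vertices, and those belonging to $W_0\cup\dots\cup W_{j-1}$ {\it inner} vertices. Put
\[
\nu=\lfloor cn\rfloor,\qquad s_1=\lfloor I/\nu\rfloor,\qquad s_2=\lfloor J/\nu\rfloor,
\qquad \mu_1=M\kappa/s_1,\qquad \mu_2=L\kappa/s_2.
\]
Since $s_1\nu\ge(1-c)I$ and $s_2\nu\ge(1-c)J$, the bounds (\ref{bounds}) give
\begin{equation}\label{mu}
\mu_1,\mu_2\le(1-2c)\nu,\qquad q\mu_1\mu_2\le(1-2c)\nu^2.
\end{equation}
Divide the left and right vertices into $s_1$ and $s_2$ classes. Do this as evenly as possible within the outer vertices of each hook, the inner vertices of each hook, and the vertices of each initial segment. By Lemma~\ref{easy-lemma}(ii), it suffices to show that the graph $\Gamma$ between one left and one right class is independent in format $\nu\times\nu$.

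In $\Gamma$, a hook with index $j$ has $\theta\mu_1+O(1)$ outer left vertices, each adjacent to $\xi_{j-1}\mu_2+O(1)$ inner vertices. The same holds with left and right exchanged. An outer vertex has at most $\theta\nu+O(1)$ outer neighbors, and every other vertex has degree at most $\eta\nu+O(1)$. Hence $\Gamma$ is $\delta$-degenerate for $\delta=\lceil2\eta\nu\rceil$. Its maximum degree is at most $(1-2c)\nu+O(1)$. So the condition of Theorem~\ref{graph-thm} holds without deletions when $\rho\ge(1-c)\nu$.

Let $\rho<(1-c)\nu$. If $\rho<2\delta$, delete all edges. Otherwise keep only the edges joining outer to inner vertices of the same hook, and delete enough of them to leave at most $\rho-\delta$ at each outer vertex. The remaining degrees are at most $(\rho-\delta)_+$. In either case, an outer left vertex of a hook with index $j$ loses at most
\[
(\xi_{j-1}\mu_2-\rho)_++2\delta+O(1)
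\]
edges to inner vertices. By (\ref{abel}) and (\ref{mu}), the first summands add up to at most
\begin{align*}
q\mu_1\int_0^1(\xi\mu_2-\rho)_+\,d\xi+\theta\nu^2+O(n)
&=\tfrac12q\mu_1\mu_2(1-\rho/\mu_2)_+^2+\theta\nu^2+O(n)\\
&\le\tfrac12(1-2c)(\nu-\rho)^2+\theta\nu^2+O(n).
\end{align*}
The same bound holds on the right.

There are at most $pq+2$ hooks, and so at most $3q\nu+O(1)$ outer vertices on each side. The summands $2\delta$ therefore contribute at most $24q\eta\nu^2+O(n)$. The edges between outer vertices contribute at most $3q\theta\nu^2+O(n)$, and the initial segments at most $(q+3)\eta^2\nu^2+O(n)$. In all, the number of deleted edges is at most
\[
(1-2c)(\nu-\rho)^2+40q\eta\nu^2+O(n).
\]
Now $40q\eta\le c^3$ and $\nu-\rho>c\nu$, so this is at most $(\nu-\rho)^2$ for large $n$. Theorem~\ref{graph-thm} completes the proof.
\end{proof}

\begin{example}
For large $n$, a general $n\times n\times n$ tensor requires exactly $\lceil n^3/(5n-5)\rceil$ blocks of type $(2,2,1)$, and exactly $\lceil n^2/9\rceil$ blocks of type $(3,3,3)$.
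\end{example}

For uniqueness we use the following result \cite[Theorem 1.5]{MM24}, stated in affine terms. Let $X$ be an irreducible cone of dimension $d$ that spans its ambient space. Suppose that the Gauss map of its projectivization is generically finite, and that $\dim\sigma_{R+1}=(R+1)d$. Then $X$ is $R$-identifiable.

\begin{lemma}\label{gauss-lemma}
Suppose that $I>L$, $J>M$, $K>N$ and $(L,M,N)\ne(2,2,2)$. Then the Gauss map of the projectivized variety of blocks is generically injective.
\end{lemma}

\begin{proof}
Let $\psi\in A'\ox B'\ox C'$ be a general block. Let $\psi_A\subset B'\ox C'$, $\psi_B\subset A'\ox C'$ and $\psi_C\subset A'\ox B'$ be the images of its three contractions. With the factors in their natural order, the tangent space is
\[
\mathcal T=A\ox\psi_A+B\ox\psi_B+C\ox\psi_C+A'\ox B'\ox C'.
\]
Projection to $A\ox B\ox(C/C')$ shows that $\psi_C=\{m\mid m\ox C\subset\mathcal T\}$. Likewise $\mathcal T$ determines $\psi_B$.

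Write $\psi$ as a list of $L\times M$ matrices $\psi_1,\dots,\psi_N$. A block with the same $\psi_B$ and $\psi_C$ is given by matrices of the form
\begin{equation}\label{centroid}
\psi_lY=\sum_kZ_{lk}\psi_k\qquad(1\le l\le N).
\end{equation}
It suffices to exhibit one $\psi$ for which this linear system in $(Y,Z)$ has only scalar solutions.

Let the top $M\times M$ part of $\psi_1$ be the identity. For $l\ge2$, let the top part of $\psi_l$ have entries $1$ in positions $(l-1,l)$ and $(l,l-1)$, and zeros elsewhere. Let all further rows vanish, except that when $M=N=2$ we give $\psi_2$ a nonzero third row. The equation with $l=1$ shows that $Y$ is the top part of $\sum Z_{1k}\psi_k$. We claim that $Z_{1l}=0$ for $l\ge2$. If $M=N=2$, this follows from the third row of the same equation. If $M\ge3$, the diagonal of $\psi_lY$ contains both $Z_{1l}$ and $0$, whereas the right side of (\ref{centroid}) has constant diagonal. Hence $Y$ is scalar. So is $Z$, because the $\psi_k$ are independent.
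\end{proof}

\begin{theorem}\label{unique-thm}
Assume the hypotheses of Theorem~\ref{main-thm}, with $n_0>L$, and let the type be different from $(2,2,2)$. Then $X$ is $R$-identifiable for every $R<\lfloor IJK/d\rfloor$, and for no $R>\lfloor IJK/d\rfloor$.
\end{theorem}

\begin{proof}
In the first case $\dim\sigma_{R+1}=(R+1)d$ by Theorem~\ref{main-thm}, so Lemma~\ref{gauss-lemma} and \cite{MM24} apply. In the second case $Rd>IJK$, so the general fiber of the addition map $X^R\to\sigma_R$ has positive dimension.
\end{proof}

\begin{remark}
The type $(2,2,2)$ is a true exception. A general block of this type is a sum of two rank-one tensors, and for $R\ge2$ these can be regrouped. Our argument does not decide identifiability for the single value $R=\lfloor IJK/d\rfloor$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AOP09} H.~Abo, G.~Ottaviani and C.~Peterson, {\it Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc. {\bf 361} (2009), 767--792.

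\bibitem{DL08} L.~De Lathauwer, {\it Decompositions of a higher-order tensor in block terms. Part II: Definitions and uniqueness}, SIAM J. Matrix Anal. Appl. {\bf 30} (2008), 1033--1066.

\bibitem{DD20} I.~Domanov and L.~De Lathauwer, {\it On uniqueness and computation of the decomposition of a tensor into multilinear rank-$(1,L_r,L_r)$ terms}, SIAM J. Matrix Anal. Appl. {\bf 41} (2020), 747--803.

\bibitem{FM94} W.~Fulton and R.~MacPherson, {\it A compactification of configuration spaces}, Ann. of Math. (2) {\bf 139} (1994), 183--225.

\bibitem{Kap19} G.~Kapon, {\it Singularity properties of graph varieties}, preprint, 2019.

\bibitem{Lic85} T.~Lickteig, {\it Typical tensorial rank}, Linear Algebra Appl. {\bf 69} (1985), 95--120.

\bibitem{Mar03} J.~L. Martin, {\it Geometry of graph varieties}, Trans. Amer. Math. Soc. {\bf 355} (2003), 4151--4169.

\bibitem{MM24} A.~Massarenti and M.~Mella, {\it Bronowski's conjecture and the identifiability of projective varieties}, Duke Math. J. {\bf 173} (2024), 3293--3316.

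\bibitem{Str83} V.~Strassen, {\it Rank and optimal computation of generic tensors}, Linear Algebra Appl. {\bf 52/53} (1983), 645--685.

\bibitem{BC23} A.~Taveira Blomenhofer and A.~Casarotti, {\it Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{Yan14} M.~Yang, {\it On partial and generic uniqueness of block term tensor decompositions}, Ann. Univ. Ferrara {\bf 60} (2014), 465--493.

\end{thebibliography}

\end{document}
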